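# A short proof that the automorphism group of a finite p-group is almost always a p-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all three limits in the theorem of Helleloid and Martin, by establishing one estimate that is uniform in the prime, the number of generators and the lower $p$-length. Beyond elementary group theory and linear algebra, the proof uses only the classical Magnus–Witt theorem on the lower central series of a free group.

## 1. Introduction

Fix a prime $p$. The lower $p$-series of a group $G$ is defined by $G_1=G$ and $G_{i+1}=G_i^p[G_i,G]$. Let $\mathcal P=\mathcal P(p,d,n)$ be the set of isomorphism classes of finite $p$-groups $P$ that are minimally generated by $d$ elements and satisfy $P_{n+1}=1$. Let $r(p,d,n)$ be the proportion of them for which $\operatorname{Aut}(P)$ is a $p$-group.

**Theorem A** (Helleloid–Martin [HM, Theorem 1.1]). *We have $r(p,d,n)\to1$ in each of the following limits, the other two parameters being fixed:*

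1. *$d\to\infty$, if $n\ge2$;*
2. *$n\to\infty$, if $d\ge5$;*
3. *$p\to\infty$, if $n=2$ and $d\ge10$, or $n\ge3$ and $d\ge6$, or $n\ge10$ and $d\ge5$.*

### Previous work

Martin [M] announced a weaker version. The proof appeared in [HM] and, with more details, in Helleloid's thesis [He]. I know of no other proof. The recent work of Su and Xia [SX] counts $p$-groups by their order, which is a different asymptotic problem.

The estimates in [HM] do not cover the whole range stated in the third limit. For $(d,n)=(6,3)$, the error term in [HM, Theorem 1.3] contains $p$ to the positive power $21-91/4+36$. The statement in the thesis [He, Theorem 2.1] omits the cases $n=3$, $6\le d\le16$ and $n=4$, $d=6,7$. The proof below includes them.

### What is new

Call $P$ *exceptional* if some automorphism acts nontrivially on its Frattini quotient $P/P_2$. Let $\varepsilon(p,d,n)$ be the proportion of exceptional groups in $\mathcal P$. The automorphisms acting trivially on $P/P_2$ form a $p$-group [Ha, §1.3], so $1-r\le\varepsilon$.

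Throughout, $F$ is the free group on $y_1,\dots,y_d$, where $d\ge2$. We fix $n\ge2$ and put
$$W_i=F_i/F_{i+1},\qquad m_i=\dim_{\mathbb F_p}W_i,\qquad m=m_n .$$

**Theorem B.** *Suppose that $n=2$ and $d\ge10$, or $n\ge3$ and $d\ge6$, or $n\ge5$ and $d=5$. Then, for every prime $p$,*
$$\varepsilon(p,d,n)\le 130\,p^{-m/60},\qquad\text{and}\qquad m\ge(d+1)(d/2)^{n-1}.$$

All three parts of Theorem A follow at once. Section 5 notes that the same argument extends the second limit to $d=4$, and the third to all $n\ge3$, $d\ge5$.

We keep the plan of [HM], which extends Higman's method [Hi]: most groups in $\mathcal P$ come from subspaces of $W_n$, and most of these subspaces have trivial stabilizer. The idea that subspaces expand under powers and commutators is also from [HM]. The simplification lies in three replacements.

- **Expansion.** A two-to-one count of leading monomials (Lemma 2) replaces the analysis of Lyndon bases in [HM, §3]. It gives the factor $d/2$ instead of $3/2$, and $p=2$ needs no separate treatment.
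- **Normal subgroups.** We count them using one parameter and one geometric series. This replaces the layer-by-layer enumeration and the nested sums of [HM, §§4–5].
- **Invariant subspaces.** A rank inequality and a short induction (Lemmas 3 and 5) replace the Hall polynomials and case analyses of [HM, §6], including the separate argument for $n=2$.

### Background used

We use the Burnside basis theorem and the following classical result; see [B, Chapter II, §§3 and 5]. Let $\gamma_k$ be the $k$th term of the lower central series of $F$. Let $R=\mathbb Z\langle\langle X_1,\dots,X_d\rangle\rangle$ be the ring of noncommutative power series.

**Magnus–Witt theorem.** *The map $y_j\mapsto1+X_j$ embeds $F$ in $R^\times$. For $f\in\gamma_k$, the series $f-1$ has no terms of degree less than $k$. Taking the part of degree $k$ maps $\gamma_k/\gamma_{k+1}$ isomorphically onto a direct summand $L_k$ of the additive group of homogeneous polynomials of degree $k$.*

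## 2. The lower p-series of the free group

Let $J_i\subset R$ consist of the series in which each word of length $k<i$ has coefficient divisible by $p^{i-k}$, and let $J_0=R$. These are ideals, and $J_iJ_j\subseteq J_{i+j}$. The associated graded ring is
$$A=\bigoplus_{i\ge0}A_i=\mathbb F_p[\pi]\langle x_1,\dots,x_d\rangle,\qquad A_i=J_i/J_{i+1}.$$
Here $\pi,x_j\in A_1$ are the classes of $p,X_j$. Thus $\pi$ is central, and $A_i$ has as a basis the monomials $\pi^{i-k}x_{j_1}\cdots x_{j_k}$ with $0\le k\le i$.

The first lemma is due to Skopin (for odd $p$) and Koch; see [CE]. We include its proof.

**Lemma 1.** *For all $i\ge1$, we have $F_i=F\cap(1+J_i)$.*

*Proof.* Let $f=1+\xi$ and $h=1+\eta$ lie in $F$, with $\xi\in J_i$. Then
$$[f,h]-1=f^{-1}h^{-1}(\xi\eta-\eta\xi)\equiv \xi\eta-\eta\xi \pmod{J_{i+2}},\qquad f^p-1\equiv p\xi\pmod{J_{2i}}. \tag{1}$$
So $[f,h]$ and $f^p$ lie in the subgroup $F\cap(1+J_{i+1})$. By induction, $F_i\subseteq1+J_i$.

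Conversely, we show by descending induction on $k\le i$ that every $f\in\gamma_k\cap(1+J_i)$ lies in $F_i$. For $k=i$ this holds because $\gamma_i\le F_i$. For $k<i$, the degree $k$ part of $f$ is divisible by $p^{i-k}$. It therefore lies in $p^{i-k}L_k$, since $L_k$ is a direct summand. Hence $f=h^{p^{i-k}}f'$ with $h\in\gamma_k$ and $f'\in\gamma_{k+1}$. The first factor lies in $F_i\subseteq 1+J_i$. So $f'\in1+J_i$, and $f'\in F_i$ by induction. ∎

By Lemma 1, the map $f\mapsto f-1$ identifies $W_i$ with a subspace of $A_i$. In particular, $F/F_{n+1}$ is a finite $p$-group, and $V=W_1$ is the span of $x_1,\dots,x_d$. No element of $W_i$ involves the monomial $\pi^i$, because $f-1$ has no constant term.

By (1), commutation with $y_j$ induces the map $W_i\to W_{i+1}$ given by $u\mapsto[u,x_j]=ux_j-x_ju$. For $i\ge2$, taking $p$th powers induces $u\mapsto\pi u$.

Let $\Gamma=\mathrm{GL}(V)$ act on $A$ by ring automorphisms fixing $\pi$. Every $g\in\Gamma$ is induced on $V$ by some endomorphism $\phi$ of $F$. Any such $\phi$ is the restriction of the substitution $X_j\mapsto\phi(y_j)-1$, which preserves each $J_i$ and induces $g$ on $A$. Hence $\Gamma$ preserves each $W_i$, and $\phi$ acts on $W_i$ as $g$ does.

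For a normal subgroup $M$ of $F$, write $M^*=M^p[M,F]$.

**Lemma 2.**

(a) *Let $i\ge2$ and let $U$ be a subspace of $W_i$. Then the subspace $U^+=\pi U+\sum_j[U,x_j]$ of $W_{i+1}$ has dimension at least $\frac d2\dim U$.*

(b) *If $M\trianglelefteq F$, $F_n\le M\le F_2$ and $|M:F_n|=p^t$, then $\dim M/M^*\le m-(\frac d2-1)t$.*

*Proof.* (a) Order the monomials of each degree by the length of their word in the $x_j$, and then lexicographically. Multiplication by $\pi$, or by $x_j$ on either side, preserves this order. Choose a basis of $U$ with distinct leading (that is, largest) monomials. For each basis vector $u$, with leading monomial $w$, and each $j\in\{1,\dots,d\}$, select an element of $U^+$ as follows.

- If $w$ contains a letter $x_k\ne x_j$, select $[u,x_j]$. Since $wx_j\ne x_jw$, its leading monomial is the larger of these two. It contains at least two different letters $x_j,x_k$.
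- Otherwise $w=\pi^{i-k}x_j^k$ with $k\ge1$. Select $\pi u$, whose leading monomial is $\pi^{i+1-k}x_j^k$.

A monomial of the first kind arises from at most two pairs $(w,j)$, since $w$ is recovered by deleting its first or last $x$-letter. A monomial of the second kind arises from only one pair. So elements of $U^+$ have at least $\frac d2\dim U$ distinct leading monomials.

(b) Let $U_i$ be the image of $M\cap F_i$ in $W_i$, so that $t=\sum_{i=2}^{n-1}\dim U_i$. We have $M^*\ge F_{n+1}$, and the image of $M^*\cap F_{i+1}$ in $W_{i+1}$ contains $U_i^+$. By (a), $|M^*:F_{n+1}|\ge p^{dt/2}$. On the other hand, $|M:F_{n+1}|=p^{m+t}$. ∎

The space $W_2$ lies in $\pi V\oplus V^{\otimes2}$. It projects onto $\pi V$, because $y_j^p$ has class $\pi x_j+\binom p2x_j^2$. The kernel of this $\Gamma$-equivariant projection contains the span of the elements $x_ix_j-x_jx_i$, which is a copy of the $\Gamma$-module $\Lambda^2V$. Together with Lemma 2(a), this gives
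$$m_2\ge \frac{d(d+1)}2,\qquad m\ge(d/2)^{n-2}m_2\ge(d+1)(d/2)^{n-1}. \tag{2}$$

**Lemma 3.** *If $1\ne g\in\Gamma$, then every eigenspace of $g$ on $W_n\otimes\overline{\mathbb F}_p$ has dimension at most $m-d+1$.*

*Proof.* Extend scalars to $\overline{\mathbb F}_p$ throughout, and let $\beta$ be a nonzero scalar. Multiplication by $\pi^{n-2}$ embeds $W_2$ equivariantly in $W_n$. So it suffices to show that $g-\beta$ has rank at least $d-1$ on $W_2$. By the description of $W_2$ above, this rank is at least the sum of the ranks on $V$ and on $\Lambda^2V$.

Let $E$ be the kernel of $g-\beta$ on $V$. The rank on $V$ is $d-\dim E$. Choose $v\in V$ with $z=gv-v\ne0$. For $u\in E$,
$$(g-\beta)(u\wedge v)=\beta\,u\wedge z .$$
So the rank on $\Lambda^2V$ is at least $\dim(E\wedge z)\ge\dim E-1$. ∎

A similar exterior-square identity is used in [SX, §3.1].

## 3. Two counting lemmas

The first lemma is standard.

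**Lemma 4.**

(a) *A group of order $p^s$ has at most $4p^{t(s-t)}$ subgroups of order $p^t$.*

(b) *The number of subspaces of $\mathbb F_q^{\,b}$ is at least $q^{(b^2-1)/4}$ and at most $16q^{b^2/4}$.*

*Proof.* A random $t$-tuple spans a given $\mathbb F_q$-space of dimension $k\le t$ with probability
$$\prod_{i=t-k+1}^t(1-q^{-i})\ \ge\ \tfrac12\Bigl(1-\sum_{i\ge2}2^{-i}\Bigr)=\tfrac14 .$$
Applied to Frattini quotients, this shows that each subgroup of order $p^t$ has at least $p^{t^2}/4$ generating $t$-tuples. There are $p^{st}$ tuples in all, which proves (a).

The same count shows that $\mathbb F_q^{\,b}$ has at most $4q^{t(b-t)}=4q^{b^2/4}q^{-(t-b/2)^2}$ subspaces of dimension $t$. The upper bound in (b) follows because $\sum_tq^{-(t-b/2)^2}\le2\sum_{j\ge0}2^{-j^2}\le4$. For the lower bound, count the graphs of linear maps $\mathbb F_q^{\lfloor b/2\rfloor}\to\mathbb F_q^{\lceil b/2\rceil}$. ∎

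**Lemma 5.** *Let $g$ be a linear operator on a finite-dimensional $\mathbb F_p$-space $W$. Suppose that $a\ge16$ and that every eigenspace of $g$ on $W\otimes\overline{\mathbb F}_p$ has dimension at most $a$. Then $W$ has at most $p^{(a+1)(\dim W)/4}$ invariant subspaces.*

*Proof.* Fix $a$ and use induction on $\dim W$, the case $W=0$ being trivial. Let $\theta$ be an irreducible factor of the characteristic polynomial of $g$, and put $T=\theta(g)$. Then $\ker T$ is a vector space over the field $\mathbb F_p[X]/(\theta)=\mathbb F_q$, of some dimension $b\ge1$. A root of $\theta$ has $b$ independent eigenvectors in $\ker T\otimes\overline{\mathbb F}_p$, so $b\le a$.

If $U$ is invariant, then $U'=TU$ is an invariant subspace of $TW$, and
$$U'\le U\le T^{-1}(U').$$
The quotient $T^{-1}(U')/U'$ is killed by $T$ and has order $|\ker T|=q^b$. It is therefore a $b$-dimensional $\mathbb F_q$-space, and $U/U'$ is an $\mathbb F_q$-subspace of it. By Lemma 4(b), the number of $U$ with a given $U'$ is at most
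$$16q^{b^2/4}\le q^{b(a+1)/4}=|\ker T|^{(a+1)/4},$$
where the inequality holds because $b(a+1-b)\ge a\ge16$.

By induction there are at most $|TW|^{(a+1)/4}$ choices for $U'$. The product of the two bounds is $|W|^{(a+1)/4}$. ∎

## 4. Proof of Theorem B

The lower bound on $m$ is (2). The groups in $\mathcal P$ are exactly the quotients $F/N$ with $N\trianglelefteq F$ and $F_{n+1}\le N\le F_2$. Each has Frattini quotient $V$.

### Step 1. The subgroups $N\le F_n$

These subgroups correspond to all the subspaces $U=N/F_{n+1}$ of $W_n$. An isomorphism $F/N\to F/N'$ between two such quotients lifts to an endomorphism of $F$ that maps $N$ into $N'$. So the element of $\Gamma$ induced by the isomorphism maps $U$ into $U'$, and hence onto $U'$, as the dimensions agree. Conversely, by the Burnside basis theorem, every element of $\Gamma$ lifts to an automorphism of $F/F_{n+1}$.

Thus the isomorphism classes of these quotients correspond to the $\Gamma$-orbits on subspaces of $W_n$. Since $|\Gamma|\le p^{d^2}$, Lemma 4(b) gives
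$$|\mathcal P|\ge p^{m^2/4-d^2-1/4}. \tag{3}$$

Taking $N'=N$ shows that $F/N$ can be exceptional only if the stabilizer $\Gamma_U$ is nontrivial. The number of orbits of such subspaces is
$$\frac1{|\Gamma|}\sum_{U:\ \Gamma_U\ne1}|\Gamma_U|\ \le\ \frac2{|\Gamma|}\sum_U\bigl(|\Gamma_U|-1\bigr)\ =\ \frac2{|\Gamma|}\sum_{g\ne1}\#\{U:gU=U\}.$$
Apply Lemmas 3 and 5 with $a=m-d+1$, which is at least $16$ by (2). The number of exceptional classes arising in this step is at most
$$2p^{m^2/4-(d-2)m/4}. \tag{4}$$

### Step 2. The subgroups $N\not\le F_n$

These occur only for $n\ge3$. For such $n$, put
$$p^s=|F_2:F_n|,\qquad \mu=\min\{2,\ d/2-1\},\qquad \delta=\mu m/2-s .$$

Given $N$, let $M=NF_n$ and $|M:F_n|=p^t$, so that $t\ge1$. The subgroup $M/N$ is the image of $F_n$ in $F/N$, so it is central and elementary abelian. Hence $M^*\le N\le M$. As in the $p$-group generation algorithm [O], $N$ is therefore determined by $M$ and a subspace of $M/M^*$.

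For a given $t$ there are at most $4p^{t(s-t)}$ choices for $M$, by Lemma 4(a). For each $M$ there are at most $16p^{(m-\mu t)^2/4}$ choices for the subspace, by Lemmas 2(b) and 4(b). Since $\mu^2\le4$,
$$t(s-t)+\frac{(m-\mu t)^2}4\le \frac{m^2}4-t\delta .$$
Provided that $\delta\ge1$, the total number of these subgroups $N$ is thus at most
$$64\sum_{t\ge1}p^{m^2/4-t\delta}\le128\,p^{m^2/4-\delta}. \tag{5}$$

### Step 3. Comparing the counts

For $n=2$, put $\delta=(d-2)m/4$. Then $\delta\le(d-2)m/4$ for every $n\ge2$. Adding (4) and (5) and dividing by (3), we obtain
$$\varepsilon(p,d,n)\le130\,p^{\,d^2+1/4-\delta}\qquad\text{whenever }\delta\ge1\text{ and }m\ge d+15. \tag{6}$$

It remains to check that $\delta-d^2\ge m/60+1/4$. We use (2) and the inequality
$$\mu s\le m-m_2,$$
which follows from Lemma 2(b) with $M=F_2$.

- **$n=2$, $d\ge10$.** Here $\delta\ge dm/5$ and $m\ge11d/2\ge55$. So $\delta-d^2\ge dm/5-2dm/11\ge2m/11$.
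- **$n\ge3$, $d\ge6$.** Here $\mu=2$ and $m\ge63$. Also
$$\delta\ge\frac{m+m_2}2\ge\frac{d(d+1)(d+2)}8\ge\frac76d^2 .$$
So $\delta-d^2\ge\delta/7\ge m/14$.
- **$n\ge5$, $d=5$.** Here $\mu=3/2$, $m_2\ge15$ and $m\ge235$. So
$$\delta-d^2\ge\tfrac34m-\tfrac23(m-15)-25=\tfrac1{12}m-15 .$$

In each case the lower bound is at least $m/60+1/4$. This proves Theorem B, and with it Theorem A. ∎

## 5. Further cases

Exact dimensions were not needed above. Inserting them into (6) gives a little more.

**Proposition C.** *We have $\varepsilon(p,4,n)\to0$ as $n\to\infty$, uniformly in $p$. For all fixed $d\ge5$ and $n\ge3$, we have $\varepsilon(p,d,n)\to0$ as $p\to\infty$.*

*Proof.* Let $\ell_k$ be the rank of $L_k$. Witt's formula [B, Chapter II, §3] states that $\sum_{j\mid k}j\ell_j=d^k$. In particular, $\ell_k\sim d^k/k$ as $k\to\infty$.

By Lemma 1, the image of $\gamma_k\cap F_{i+1}$ in $L_k$ is $p^{i+1-k}L_k$ for $k\le i$. Hence $\log_p|F:F_{i+1}|=\sum_{k\le i}(i+1-k)\ell_k$. Taking differences gives $m_i=\ell_1+\dots+\ell_i$, independently of $p$.

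For $d=4$ we get $m_i\sim\frac43\cdot4^i/i$. So $s=m_2+\dots+m_{n-1}\sim m/3$, and $\delta=m/2-s\sim m/6\to\infty$. The first assertion follows from (6).

For the second assertion, Theorem B leaves only $d=5$ with $n=3$ or $4$. In these cases $(m,s)$ is $(55,15)$ or $(205,70)$, so $\delta$ is $105/4$ or $335/4$. Both values exceed $d^2+1/4=101/4$, and (6) applies. ∎
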